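\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setlist[enumerate]{itemsep=0.3ex,topsep=0.3ex,label={\rm(\arabic*)}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\mathcal{G}}
\newcommand\Sh{\mathcal{S}}
\newcommand\C{\mathcal{C}}
\newcommand\Dfol{\mathcal{D}^{\mathrm{fol}}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbf{T}}
\newcommand\id{\mathrm{id}}

\title[Diffeomorphism groups of foliations on 3-manifolds]{Homotopy types of diffeomorphism groups of codimension one foliations on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
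\begin{abstract}
Let $\F$ be a smooth co-oriented foliation of codimension one on a closed oriented $3$-manifold, other than the foliation of $S^2\times S^1$ by spheres, and let $\Dfol(\F)$ be the group of diffeomorphisms sending leaves to leaves. We prove an analogue of the generalized Smale conjecture: $\Dfol(\F)$ contains a torus of dimension at most $3$ whose inclusion into the identity path component is a weak homotopy equivalence. A subtorus plays the same role for the group of leaf preserving diffeomorphisms. Nothing is assumed about holonomy, compact leaves or Reeb components.

We also show that for a co-oriented codimension one foliation of a closed manifold of any dimension these two groups have the same higher homotopy groups.
\end{abstract}
\maketitle

\section{Introduction}
In low dimensions a diffeomorphism group is often no larger, homotopically, than a compact group of symmetries. For surfaces this was shown by S.~Smale, C.~Earle and J.~Eells, and A.~Gramain, see~\cite{EE,Gr}. For spherical and hyperbolic $3$-manifolds it is the \emph{generalized Smale conjecture}, now a theorem through the work of A.~Hatcher~\cite{H83}, D.~Gabai~\cite{Ga}, R.~Bamler and B.~Kleiner~\cite{BK}, and others.

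The same question can be asked about a manifold with a foliation, and here the answer has been known for particular families. K.~Fukui and S.~Ushiki~\cite{FU} treated the Reeb foliation of $S^3$, and Fukui~\cite{Fu} treated generalized Reeb foliations of $3$-manifolds. In these cases the identity component of the group of foliated diffeomorphisms has the homotopy type of a torus. S.~Maksymenko~\cite{M03} studied foliations by orbits of flows. S.~Alvarez and P.~Lessa~\cite{AL} proved a contractibility theorem for the Hirsch foliation, using its Teichm\"uller space. O.~Khokhliuk and S.~Maksymenko~\cite{KM}, whose paper is the starting point of this one, drew attention to how little is known in general. They found that the polar Morse--Bott foliations of lens spaces give a $2$-torus, see also~\cite{M24}.

These computations rely on an explicit description of the foliation. A general foliation of a $3$-manifold has none: it may have exceptional minimal sets, a Cantor set of compact leaves, and leaves of infinite type. Moreover, as L.~Meersseman, M.~Nicolau and J.~Rib\'on~\cite{MNR} showed, the automorphism group of a foliation need not be a Lie group. In this paper we determine the weak homotopy type of the identity component for all co-oriented codimension one foliations of closed oriented $3$-manifolds. With one exception, it is carried by a group of isometries.

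\subsection{Main result}
Let $\F$ be a smooth nonsingular foliation of a closed manifold $M$. A diffeomorphism of $M$ is \emph{foliated} if it maps each leaf onto a leaf, and \emph{leaf preserving} if it maps each leaf onto itself. Denote by
\begin{itemize}
\item $\Dfol(\F)$ the group of foliated diffeomorphisms;
\item $\D(\F)$ its subgroup of leaf preserving diffeomorphisms.
\end{itemize}
Both carry the $C^\infty$ topology. The subscript $\id$ indicates the identity path component.

\begin{theorem}\label{th:main}
Let $\F$ be a co-oriented foliation of codimension one on a closed connected oriented $3$-manifold $M$, and suppose that no leaf is a sphere. Then there is a smoothly acting torus $\T\subset\Dfol(\F)$, $0\le\dim\T\le3$, with the following properties.
\begin{enumerate}
\item The inclusion $\T\subset\Dfol_{\id}(\F)$ is a weak homotopy equivalence.
\item So is the inclusion $\T_0\subset\D_{\id}(\F)$, where $\T_0$ is the largest subtorus of $\T$ whose orbits lie in leaves.
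\item For every $\T$-invariant Riemannian metric on $M$, the torus $\T$ is the identity component of the group of foliated isometries.
\end{enumerate}
\end{theorem}

In particular, every loop of foliated diffeomorphisms is homotopic to a circle action preserving $\F$. The only foliation with a spherical leaf is the product foliation of $S^2\times S^1$, see Section~\ref{s:remarks}.

\begin{corollary}\label{cor:contr}
In the situation of Theorem~\ref{th:main}, both $\Dfol_{\id}(\F)$ and $\D_{\id}(\F)$ are weakly contractible in each of the following cases:
\begin{enumerate}
\item $M$ has no nontrivial circle action, for instance $M$ is hyperbolic;
\item some leaf which is not a torus has nontrivial holonomy.
\end{enumerate}
\end{corollary}

One part of the proof works in all dimensions.

\begin{theorem}\label{th:anydim}
Let $\F$ be a co-oriented foliation of codimension one on a closed connected manifold. Then $\pi_k\D(\F)\to\pi_k\Dfol(\F)$ is an isomorphism for $k\ge2$. For $k=1$ it is injective, and its cokernel is free abelian of finite rank.
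\end{theorem}

\begin{remark}\rm
The example in~\cite{MNR}, multiplied by a circle, shows that $\Dfol(\F)$ need not be locally path connected in dimension $3$. This is why we work with path components and weak equivalences.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{s:prelim} collects notation and classical facts. In Section~\ref{s:transv} we contract the group of motions across the leaves and prove Theorem~\ref{th:anydim}. In Section~\ref{s:leafwise} we show that the higher homotopy groups of $\D(\F)$ vanish. It then remains to realize the fundamental group by a torus action. Section~\ref{s:loops} shows how to detect nontrivial loops, Section~\ref{s:forms} constructs torus actions preserving closed $1$-forms, and Section~\ref{s:proof} assembles these actions and proves Theorem~\ref{th:main}.

\section{Preliminaries}\label{s:prelim}
Smooth means $C^\infty$. Unless stated otherwise, $M$ is closed and connected, and $\F$ is co-oriented of codimension one. We abbreviate
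\[
\D=\D(\F),\qquad \G=\Dfol(\F),\qquad Z=\pi_1(\G,\id).
\]

\subsection{Leafwise isotopies}
A leaf meets a transversal in a countable set. Hence a path in $M$ contained in a leaf is continuous in the topology of that leaf, and a path in $\D$ moves each point continuously inside its leaf. We call such a path a \emph{leafwise isotopy}. If it starts at the identity, it preserves every closed $1$-form defining $\F$.

Sections of $T\F$ can be extended, cut off and combined convexly. So the usual proofs of isotopy extension and of uniqueness of collars work leafwise, also with parameters. Thus an isotopy of a compact submanifold which moves each point in its leaf extends to a leafwise isotopy supported near the moving part. Likewise, a closed hypersurface transverse to $\F$ has a \emph{leafwise collar}, whose lines lie in leaves, and its germ is unique up to leafwise isotopy.

If $g_t$ is a loop of diffeomorphisms based at the identity, the loop $t\mapsto g_t(x)$ is the \emph{trace} of $x$. It is central in the fundamental group.

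\subsection{Shifts along orbits of flows}\label{s:shifts}
Let $\psi$ be the flow of a nowhere zero vector field $\nu$ on a closed manifold. Following~\cite{M03}, the \emph{shift} by a smooth function $\tau$ is the map $\psi_\tau(x)=\psi(x,\tau(x))$. It is a diffeomorphism preserving the directions of orbits if and only if $\nu(\tau)>-1$. This condition is convex.

From now on $\nu$ is a fixed vector field on $M$ positively transverse to $\F$, and $\psi$ is its flow.

\subsection{Foliations of codimension one}
Let $\C$ be the union of the compact leaves. We use the following classical results, see~\cite{CC} for background.
\begin{enumerate}[label={\rm(F\arabic*)},leftmargin=*]
\item\label{F1} (Haefliger.) The set $\C$ is closed. If $\C=M$, then $\F$ is a fibration over the circle. Otherwise $\C$ lies in a finite disjoint union of \emph{packets}. A packet is a compact leaf $L$, or a submanifold $L\times[0;1]$ bounded by two leaves, whose intervals are segments of $\psi$-orbits. Each compact leaf in a packet meets each interval once.

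\item\label{F2} (Szekeres, Kopell, Takens; see~\cite{Ko,Ta,Se}.) Let $f$ be a germ of a smooth diffeomorphism of $[0;\infty)$ at $0$ with no other fixed point. Then $f$ is the time one map of a $C^1$ vector field, smooth off $0$, called the \emph{Szekeres field}. Every smooth germ commuting with $f$ belongs to its flow. If $f$ is not \emph{flat}, that is, not infinitely tangent to the identity, then no nontrivial element of this flow is flat.

\item\label{F3} (Sacksteder~\cite{Sa}.) A minimal set which is neither $M$ nor a compact leaf contains a leaf with nontrivial holonomy. Unless all leaves are dense, every invariant transverse measure is supported on compact leaves.

\item\label{F4} (Novikov.) If $\dim M=3$ and there are no Reeb components, then $\pi_1L\to\pi_1M$ is injective for each leaf $L$.
\end{enumerate}
Let $B$ be the frontier of $\C$. It is closed, saturated, $\G$-invariant, and contains no transverse arc. Hence $\G_{\id}$ preserves each leaf in $B$, each component of $M\setminus B$, and each packet.

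\subsection{Neighborhoods of torus leaves}
\begin{lemma}\label{lm:end}
Let $\dim M=3$, and let $L=\R^2/\Z^2$ be a leaf which is not a limit of compact leaves from a given side. Let $\pi$ be the projection of a neighborhood of $L$ onto $L$ along $\psi$. Then on that side, near $L$, the foliation is defined by a form
\[
\omega=\pi^*\alpha+du,
\]
where $\alpha\neq0$ is a constant $1$-form, $\nu(u)\ne0$, and $u\to+\infty$ at $L$. If $\xi$ is a smooth multiple of $\nu$ which vanishes on $L$ and whose flow is foliated, then $\omega(\xi)$ is constant near $L$.
\end{lemma}
\begin{proof}
The one-sided holonomy is generated by commuting germs $f,g$ with no common fixed point other than $0$. If $f$ fixes a small $y>0$, then the iterates of $y$ under $g$ or $g^{-1}$ decrease to a common fixed point, hence to $0$. So one of $f,g$ satisfies~\ref{F2}, and its Szekeres field is holonomy invariant. Spread this field along the leaves to a multiple of $\nu$, and let $\omega$ be the dual form vanishing on $T\F$. It is closed, so it equals $\pi^*\alpha+du$. Here $\alpha\neq0$ as the holonomy is nontrivial, and $|u|\to\infty$ as the field is $C^1$ and vanishes on $L$. Choose the sign of $\omega$ so that $u\to+\infty$. The flow of $\xi$ commutes with the holonomy, so by~\ref{F2} $\xi$ is a constant multiple of the Szekeres field.
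\end{proof}

For large $c$ the sets $\{u=c\}$ are tori transverse to $\F$, on which $\F$ induces a linear foliation. We call them \emph{level tori}.

\section{Foliated shifts}\label{s:transv}
\subsection{Main result}
In this section $\dim M$ is arbitrary. Put
\[
\Sh=\{\tau\in C^\infty(M)\mid \nu(\tau)>-1,\ \psi_\tau\in\G\}.
\]
This is a topological group for the product $\tau*\sigma=\sigma+\tau\circ\psi_\sigma$, with unit $0$. For each $x\in M$ it acts on $\R$ by the increasing diffeomorphisms
\begin{equation}\label{eq:action}
t\mapsto t+\tau(\psi(x,t)).
\end{equation}
Therefore $\Sh$ is torsion free.

\begin{theorem}\label{th:shifts}
The group $\Sh_{\id}$ is weakly contractible.
\end{theorem}

\subsection{Shifts of noncompact leaves}
Let $V$ be a component of $M\setminus\C$. The next proof is the distortion argument of the generalized Kopell lemma, cf.~\cite[I, \S8.1]{CC}.

\begin{lemma}\label{lm:kopell}
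A function $\tau\in\Sh$ either vanishes on $V$ or has no zero in $V$.
\end{lemma}
\begin{proof}
If $\tau(x)=0$, then near $x$ the map $\psi_\tau$ sends the plaque of $x$ into itself, so $\tau=0$ on that plaque near $x$. Hence the zero set of $\tau$ is saturated. If the lemma fails, some leaf $L\subset V$ in the zero set contains an endpoint of a transverse open interval on which $\tau\neq0$. Say this interval is on the positive side of $L$.

Fix a finite foliated atlas whose charts extend to slightly larger ones. As $L$ is not compact, it contains an infinite sequence of distinct plaques $P_n$, each meeting the next. In the enlarged transversal of the chart of $P_n$, let $J_n$ be the component of $\{\tau\neq0\}$ with lower end $P_n$. The intervals belonging to one chart are disjoint, so $\sum|J_n|<\infty$. After discarding finitely many of them, both ends of each $J_n$ are zeros of $\tau$, and the transition maps send $J_n$ onto $J_{n+1}$. By summability, the compositions $\gamma_n\colon J_0\to J_n$ have uniformly bounded distortion.

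The shift $\psi_\tau$ preserves every $\psi$-segment bounded by zeros of $\tau$. So it induces diffeomorphisms $f_n=\gamma_nf_0\gamma_n^{-1}$ of $J_n$. They fix the ends and have uniformly bounded second derivatives, whence $|f_n-\id|\le C|J_n|^2$. Bounded distortion gives $|f_0-\id|\le C'|J_0||J_n|\to0$. Thus $\tau=0$ on $J_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:flow}
Suppose some element of $\Sh_{\id}$ is nonzero on $V$. Then there are a continuous epimorphism $s_V\colon\Sh_{\id}\to\R$ and a smooth positive multiple $\xi_V$ of $\nu$ on $V$ such that the shift by $\tau\in\Sh_{\id}$ moves the points of $V$ along $\xi_V$ for the time $s_V(\tau)$. In particular, $\F|_V$ is defined by a closed form $\omega_V$ with $\omega_V(\xi_V)=1$.
\end{lemma}
\begin{proof}
Let $x\in V$, and let $J$ be the component of $\{t\mid\psi(x,t)\in V\}$ containing $0$. By Lemma~\ref{lm:kopell}, the group of restrictions $\{\tau|_V\mid\tau\in\Sh_{\id}\}$ acts freely on $J$ via~\eqref{eq:action}. The resulting order on this group does not depend on $x$. By H\"older's theorem the group is order isomorphic to a subgroup of $\R$. Its orbits are connected and have no endpoints in $J$, so it acts transitively and is order isomorphic to all of $\R$. Write it as $\{\sigma_V^s\}_{s\in\R}$, and define $s_V$ by $\tau|_V=\sigma_V^{s_V(\tau)}$. The increasing bijection $s\mapsto\sigma_V^s(x)$ of $\R$ onto $J$ is a homeomorphism, so $s_V$ is continuous.

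Let $K\subset\Sh_{\id}$ be compact and path connected, with $0\in K$. By the intermediate value theorem,
\begin{equation}\label{eq:ivt}
\text{for $\tau\in K$ and $\lambda\in[0;1]$, the function $\sigma_V^{\lambda s_V(\tau)}$ is the restriction of an element of $K$.}
\end{equation}
So $s\mapsto\sigma_V^s$ is locally bounded in $C^\infty$. Being pointwise continuous, it is continuous in $C^\infty$. A continuous flow of smooth diffeomorphisms is smooth~\cite[Ch.~V]{MZ}. Its generator $\xi_V$ has no zeros by transitivity. The form dual to a transverse foliated flow is closed.
\end{proof}

If all of $\Sh_{\id}$ vanishes on $V$, we put $s_V=0$, $\sigma_V^s=0$ and $\xi_V=0$.

\subsection{Proof of Theorem~\ref{th:shifts}}\label{s:contraction}
If $\C=M$, then $\Sh$ is the group of lifts to $\R$ of orientation preserving diffeomorphisms of the base circle. This set is convex, and we let $\tau^\lambda$, $\lambda\in[0;1]$, correspond to the segment from the identity to the lift given by $\tau$.

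Let $\C\neq M$. A component of $M\setminus B$ is either a component $V$ of $M\setminus\C$, or a product $W=L\times(0;1)$ of compact leaves inside a packet. For each $W$ fix one $\psi$-segment crossing it, parametrized by time. For $\tau\in\Sh_{\id}$ and $\lambda\in[0;1]$ define a function $\tau^\lambda$ as follows.
\begin{itemize}
\item On $B$ put $\tau^\lambda=0$.
\item On $V$ put $\tau^\lambda=\sigma_V^{\lambda s_V(\tau)}$.
\item If $\tau$ acts on the segment chosen in $W$ by $f$, let $\tau^\lambda|_W$ be the foliated shift acting on it by $(1-\lambda)\id+\lambda f$.
\end{itemize}
Then $\tau^0=0$ and $\tau^1=\tau$. Let $K$ be as in~\eqref{eq:ivt}. We claim that \emph{the functions $\tau^\lambda$, $\tau\in K$, are smooth and form a bounded subset of $C^\infty(M)$}.

On the sets $V$ all derivatives are uniformly bounded by~\eqref{eq:ivt}. The same is true on the sets $W$, because the maps $f$ are bounded in each $C^r$, and so is the holonomy between the intervals of a packet along paths of bounded length. It remains to examine $\tau^\lambda$ at a leaf $L\subset B$.

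(a) \emph{$L$ is isolated in $B$ and has a set $V$ on each side.} On a $\psi$-orbit through $L$, the one-sided Taylor series of $\psi_{\tau^\lambda}$ give two continuous local one-parameter groups of formal diffeomorphisms. They agree at $\lambda=1$. Formal diffeomorphisms with positive linear term have unique roots of the same kind. So the two groups agree for rational $\lambda$, hence for all $\lambda$, and $\tau^\lambda$ is smooth across $L$.

(b) \emph{$L$ is isolated in $B$ and has a set $W$ on one side.} The other side is a set $V$. The holonomy of $L$ is trivial towards $W$, hence flat, and it is nontrivial towards $V$. The germ induced by an element of $\Sh_{\id}$ commutes with this holonomy, so it is flat by~\ref{F2}. Thus $\tau^\lambda$ vanishes to infinite order on $L$ from both sides.

(c) \emph{$L$ belongs to the union $B'$ of the non-isolated leaves of $B$.} Every element of $\Sh_{\id}$ vanishes to infinite order on $B'$. By (a) and (b), $\tau^\lambda$ is smooth on $M\setminus B'$ with uniformly bounded derivatives. Consider a $\psi$-segment in $M\setminus B'$ ending at $y\in B'$. Either it ends inside one of the sets $V$ or $W$, or zeros of $\tau^\lambda$ accumulate at $y$ along it. In both cases $\tau^\lambda$ vanishes to infinite order at $y$ along the segment. Taylor's formula gives $|\tau^\lambda|\le C_m\operatorname{dist}(\cdot,B')^m$ for all $m$. By interpolation with the uniform bounds, all derivatives of $\tau^\lambda$ satisfy such estimates too. So $\tau^\lambda$ is smooth at $B'$, and the claim is proved.

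By construction $\nu(\tau^\lambda)>-1$. The map $\psi_{\tau^\lambda}$ preserves $T\F$ on the dense set $M\setminus B$, hence everywhere. So $\tau^\lambda\in\Sh$. The map $(\tau,\lambda)\mapsto\tau^\lambda$ is pointwise continuous and bounded in $C^\infty$ on $K\times[0;1]$, and therefore continuous. It contracts $K$ in $\Sh_{\id}$, keeping $0$ fixed. \qed

\subsection{Proof of Theorem~\ref{th:anydim}}\label{s:normal}
For $g\in\G$ close to the identity, let $\tau(g)(x)$ be the small time at which the $\psi$-orbit of $x$ reaches the plaque of $g(x)$. Then $\psi_{\tau(g)}$ acts on plaques as $g$ does. So $g\mapsto\tau(g)$ is a continuous local homomorphism from $\G$ to $\Sh$, and $g\circ\psi_{\tau(g)}^{-1}\in\D$. (Similar local splittings occur in~\cite{MNR}.) A local homomorphism can be continued along paths, and the result is invariant under homotopies with fixed ends. Hence every based map $p\mapsto g_p$ of a disk, or of $S^k$ with $k\ge2$, into $\G$ factors continuously as
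\[
g_p=\ell_p\circ\psi_{\tau_p},\qquad \ell_p\in\D,\quad\tau_p\in\Sh_{\id}.
\]
Along a path in $\D$ starting at the identity we have $\tau_p=0$.

Applied to null-homotopies, this shows that $\pi_k\D\to\pi_k\G$ is injective for $k\geq1$. By Theorem~\ref{th:shifts} it is surjective for $k\ge2$.

For $k=1$ we obtain a homomorphism $Z\to\Sh_{\id}$, $z\mapsto\tau_z$. Since $\Sh_{\id}$ is simply connected, each $z$ is represented by a loop in the \emph{normal form}
\begin{equation}\label{eq:normal}
g_t=\ell_t\circ\psi_{\tau_z^t},\qquad \ell_t\in\D,\quad \ell_0=\id,\quad\ell_1=\psi_{\tau_z}^{-1}.
\end{equation}
So the kernel of $z\mapsto\tau_z$ is $\pi_1\D$. We record two more consequences of~\eqref{eq:normal}.
\begin{enumerate}[label={\rm(N\arabic*)},leftmargin=*]
\item\label{N1} If $\C\neq M$, then $\tau_z=0$ on $\C$, because $\psi_{\tau_z}$ is leaf preserving. If $s_V\neq0$, then $s_V(\tau_z)$ is the integral of $\omega_V$ over the trace of a point of $V$. If $\C=M$, then $\tau_z$ corresponds to the translation of $\R$ by the degree of the trace over the base circle.
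\item\label{N2} Consequently, on a leaf where $\tau_z=0$ we have $\tau_z^t=0$ and $g_t=\ell_t$ for all $t$.
\end{enumerate}
If $\C=\varnothing$ or $\C=M$, then by~\ref{N1} $\tau_z$ depends only on the class of the trace in $H_1(M)$. Otherwise each $V$ is adjacent to a compact leaf $L$ in some packet $P$, and $H_1(L)=H_1(P)$. So $\tau_z$ depends only on the classes of the traces in the finitely many groups $H_1(P)$. In all cases $Z/\pi_1\D$ is finitely generated. It is abelian, and it is torsion free because $\Sh$ is. \qed

\section{Leaf preserving diffeomorphisms}\label{s:leafwise}
\subsection{Main result}
From now on $(M,\F)$ is as in Theorem~\ref{th:main}. A \emph{family} is a continuous map $h\colon S^k\to\D$, $k\ge1$, sending the base point to $\id$. Homotopies of families are based. A family is \emph{fixed near} a set if all $h_p$ are the identity on one neighborhood of that set.

A loop of diffeomorphisms of a surface $L$ moves a tangent direction along a loop in the unit tangent bundle $UL$. We call its class in $\pi_1UL$ the \emph{framed trace}.

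\begin{theorem}\label{th:leafwise}
For $k\ge2$ we have $\pi_k\D=0$. A loop in $\D$ whose framed trace is trivial on every leaf is null-homotopic.
\end{theorem}

We first treat foliations with hyperbolic leaves. The general case is reduced to this one by fixing the family near the torus leaves and near some closed transversals, removing these sets, and doubling.

\subsection{Smoothing}
This subsection and Lemma~\ref{lm:hyp} apply to any foliation of a closed manifold by oriented surfaces. Fix a Riemannian metric. For a vector field $v$ tangent to $\F$ put $e(v)(x)=\exp_xv(x)$, using the exponential map of the leaf. Let $\|v\|$ be the supremum of $|v|+|\nabla v|$, where the derivative is taken along the leaves only.

There is $\delta>0$ such that for smooth $v$ with $\|v\|<\delta$ the maps $e(tv)$, $t\in[0;1]$, form a leafwise isotopy. Indeed, they preserve the transverse coordinates of foliated charts and are immersions on plaques. So they form a path of local diffeomorphisms starting at the identity.

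\begin{lemma}\label{lm:smooth}
Let $X$ be a closed saturated set and $h$ a family. Suppose $h|_X$ has a based null-homotopy $H_{p,t}$ through homeomorphisms of $X$ which restrict to $C^1$ diffeomorphisms of each leaf, with leafwise derivatives continuous in $(x,p,t)$. Then $h$ is homotopic to a family fixed near $X$.
\end{lemma}
\begin{proof}
First, there are smooth functions $\chi\colon M\to[0;1]$, equal to $1$ near $X$ and supported in a given neighborhood of $X$, with arbitrarily small leafwise derivative. Indeed, let $\rho$ be the distance to $X$. Choose finitely many vector fields spanning $T\F$. Their flows preserve $X$ and are $e^{C|t|}$-Lipschitz, so $\log\rho$ is uniformly Lipschitz along the leaves. Take a slowly varying function of $\log\rho$ and mollify it in foliated charts.

Let $H_{p,0}=h_p|_X$ and $H_{p,1}=\id$. For a fine subdivision $0=t_0<\dots<t_n=1$ we have
\[
H_{p,t_j}\circ H_{p,t_{j-1}}^{-1}=e(v_{j,p}),\qquad \|v_{j,p}\|<\delta/2 \text{ on } X.
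\]
Approximate $v_{j,p}$ in the norm $\|\cdot\|$ on $X$ by smooth leafwise fields $w_{j,p}$ on $M$, continuous in $p$ and zero at the base point. To do so, mollify along the plaques and use partitions of unity in the transverse variable and in $p$. After multiplying by a function $\chi$, we have $\|w_{j,p}\|<\delta$ on $M$. Then
\[
h'_p=e(w_{n,p})\circ\dots\circ e(w_{1,p})\circ h_p
\]
is homotopic to $h$. On $X$, and hence near $X$, it is as close to the identity as we wish, together with its leafwise derivative. There it keeps each point in its plaque, since this holds at the base point and $S^k$ is connected. So $(h'_p)^{-1}=e(u_p)$ near $X$, with $\|u_p\|<\delta/2$. For a suitable $\chi$, the homotopy $e(t\chi u_p)\circ h'_p$ ends at a family fixed near $X$.
\end{proof}

\subsection{Hyperbolic leaves}
We use A.~Candel's theorem~\cite{Ca}: all leaves are conformally hyperbolic if and only if every nonzero invariant transverse measure has negative Euler characteristic. In that case the Poincar\'e metrics of the leaves are continuous on $M$, together with all their leafwise derivatives.

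\begin{lemma}\label{lm:hyp}
If all leaves are hyperbolic, then every family $h$ is null-homotopic. If $h$ commutes with a foliated involution $r$, then the null-homotopy can be chosen to commute with $r$.
\end{lemma}
\begin{proof}
We apply the isotopy of C.~Earle and C.~McMullen~\cite{EM} on each leaf. A tangent direction $v$ of $\F$ determines a uniformizing map of the unit disk $\Delta$ onto its leaf. By Candel's theorem this map depends continuously on $v$, with all derivatives on compact sets. Lifting an isotopy from $\id$ to $h_p$ gives a lift $\tilde h$ of $h_p$ to $\Delta$ at bounded hyperbolic distance from the identity, and such a lift is unique. It is quasiconformal, with a constant independent of $(v,p)$, and is the identity on $\partial\Delta$.

Let $\mu$ be its Beltrami coefficient, and let $w_t$ be the quasiconformal homeomorphism of $\Delta$ with coefficient $t\mu$ fixing $1,i,-1$. Put
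\[
I_t=E(w_t|_{\partial\Delta})^{-1}\circ w_t,
\]
where $E$ is the Douady--Earle extension. Then $I_0=\id$ and $I_1=\tilde h$. The operator $E$ commutes with composition by isometries of $\Delta$ on either side. So $I_t$ does not depend on the normalization of $w_t$, and it descends to a diffeomorphism of the leaf which is independent of $v$.

The map $w_t$ depends continuously on $(v,p,t)$, uniformly on $\bar\Delta$ and with all derivatives on compact subsets of $\Delta$, see~\cite{ES}. The operator $E$ is continuous from homeomorphisms of $\partial\Delta$ to diffeomorphisms of $\Delta$, see~\cite{DE}. Thus Lemma~\ref{lm:smooth} applies with $X=M$.

Given $r$, choose an $r$-invariant metric. Then $I_t$ commutes with $r$, and in the proof of Lemma~\ref{lm:smooth} we can average the fields $w_{j,p}$ over $r$.
\end{proof}

\begin{lemma}\label{lm:double}
Let $Q\subset M$ be a compact $3$-dimensional submanifold with boundary transverse to $\F$. Suppose all leaves of the double of $(Q,\F|_Q)$ are hyperbolic. Then every family $h$ fixed near $M\setminus\operatorname{Int}Q$ is null-homotopic.
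\end{lemma}
\begin{proof}
Form the double using a leafwise collar $\partial Q\times[0;1)$, and extend $h$ by reflection. Lemma~\ref{lm:hyp} gives a null-homotopy commuting with the reflection. It restricts to a null-homotopy $H_{p,t}$ on $Q$, with $H_{p,0}=h_p$. We have to make it fixed near $\partial Q$.

Let $\theta$ be a flow generating $\F|_{\partial Q}$. On $\partial Q$ we have $H_{p,t}=\theta_{a_{p,t}}$ for a unique continuous family of smooth functions with $a_{p,0}=0$. Each value $a_{p,1}(x)$ lies in the discrete group of periods of $x$ and vanishes at the base point of $S^k$. So $a_{p,1}=0$. Choose a compactly supported function $\beta\colon[0;1)\to[0;1]$ equal to $1$ near $0$. By Section~\ref{s:shifts},
\[
c_{p,t}(x,s)=(\theta_{\beta(s)a_{p,t}}(x),s)
\]
is a leaf preserving diffeomorphism of $Q$. Then $c_{p,t}^{-1}\circ H_{p,t}$ is a null-homotopy of $h$ fixed on $\partial Q$. By uniqueness of leafwise collars, we can make it fixed near $\partial Q$ without changing it for $t=0,1$ or at the base point. Now extend it by the identity.
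\end{proof}

\subsection{Proof of Theorem~\ref{th:leafwise}}
Let $h$ be a family, with trivial framed traces if $k=1$. Let $X$ be the union of the torus leaves. Note that the double of a connected surface with at least three boundary components has nonabelian fundamental group, and so is hyperbolic.

\emph{Case 1: $X\neq\varnothing$.} By~\ref{F1}, $X$ is a torus bundle over a compact subset of a $1$-manifold. The restriction $h|_X$ is a family of sections of the associated bundle with fibre $\mathrm{Diff}_{\id}(T^2)$. It lifts to the bundle of universal covers, because $k\geq2$ or the traces are trivial. The universal cover of $\mathrm{Diff}_{\id}(T^2)$ is contractible~\cite{EE}. So $h|_X$ is null-homotopic, and by Lemma~\ref{lm:smooth} we may assume that $h$ is fixed on an open neighborhood $O$ of $X$.

Only finitely many components of $M\setminus X$ are not contained in $O$. Cut off their ends by level tori lying in $O$. We get a compact manifold $Q_0$ containing $M\setminus O$ in its interior. On each boundary torus of $Q_0$ take a closed transversal meeting all leaves of the linear foliation. Push three copies of it into $Q_0\cap O$ along a leafwise collar, and remove thin neighborhoods of these copies, foliated by disks. Call the result $Q$.

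Every leaf of $\F|_Q$ which meets $\partial Q$ has at least three boundary components. Consider a component of the double of $Q$. If all its leaves are dense, then they all meet $\partial Q$ and are hyperbolic. Otherwise, by~\ref{F3}, its invariant measures are supported on compact leaves. None of these is a sphere or a torus, so all leaves are hyperbolic by Candel's theorem. Now apply Lemma~\ref{lm:double}.

\emph{Case 2: $X=\varnothing$ and not all leaves are dense.} By~\ref{F3} and Candel's theorem, Lemma~\ref{lm:hyp} applies.

\emph{Case 3: all leaves are dense.} It suffices to make $h$ fixed near a closed transversal. Such a curve meets each leaf infinitely often, so Lemma~\ref{lm:double} applies to the complement of a thin neighborhood of it.

We use the following observation. Let $h$ be the identity on a neighborhood, in a leaf $L$, of a closed disk $D\subset L$. In a product chart $D'\times(-1;1)$ around $D$ we have $h_p^{-1}=e(u_p)$ near $D'\times0$, and $\|u_p\|$ tends to $0$ with the transverse coordinate. Multiply $u_p$ by a cut-off function on $D'$ and by a thin cut-off function of the transverse coordinate. As in Lemma~\ref{lm:smooth}, this makes $h$ fixed near $D$ in $M$. Points which were fixed stay fixed.

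The space of orientation preserving embeddings of a disk into $L$ is homotopy equivalent to $UL$, which is aspherical. So the restriction of $h$ to a disk around $x\in L$ is null-homotopic. By isotopy extension and the observation, we may assume that $h$ is fixed near a compact transverse arc $\sigma$ through $x$.

The set $L\cap\sigma$ is infinite, closed and discrete in $L$. Join two of its points by an embedded arc $\gamma\subset L$ which has no other points on $\sigma$. Take a compact subsurface of $L$ containing all $h_p(\gamma)$, and remove from it small fixed disks around the points of $\sigma$. By Gramain's theorem~\cite{Gr}, the components of the space of properly embedded arcs with fixed ends in a compact surface are contractible. So the arcs $h_p(\gamma)$, together with their tubular neighborhoods in $L$, can be moved back to $\gamma$ away from $\sigma$. Isotopy extension and the observation make $h$ fixed near $\sigma\cup\gamma$. Every neighborhood of this set contains a closed transversal. \qed

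\section{Loops of foliated diffeomorphisms}\label{s:loops}
\subsection{Loops on a surface}
Let $g_t$ be a loop of diffeomorphisms of a connected oriented surface $L\neq S^2$ without boundary. If its trace is trivial, then its framed trace is an integer multiple of the fibre of $UL$. We call this integer the \emph{rotation number}. In that case $g_t$ lifts to a loop $\tilde g_t$ on $\tilde L=\R^2$. The rotation number equals the winding number of $\tilde g_t(y)-\tilde g_t(x)$ for any $x\neq y$, as one sees by letting $y$ tend to $x$.

\begin{lemma}\label{lm:surface}
If the framed trace is nontrivial, then $L$ is a plane, a cylinder or a torus. In the last two cases the framed trace is a nonzero multiple of the tangent lift of an essential simple closed curve.
\end{lemma}
\begin{proof}
Suppose the trace is trivial and $\gamma\neq1$ is a deck transformation. The loop $(\tilde g_t(x),\gamma\tilde g_t(x))$ contracts through pairs of distinct points, so the rotation number is $0$. Suppose the trace is nontrivial. It is central, so $L$ is a cylinder or a torus. Composing with a loop of translations makes the trace trivial, and then the framed trace is trivial by the first case. So the framed trace of $g_t$ is that of a loop of translations.
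\end{proof}

\subsection{Detecting loops}
Represent $z\in Z$ in the normal form~\eqref{eq:normal}. By~\ref{N2}, it restricts to a loop of diffeomorphisms of each leaf on which $\tau_z=0$.

\begin{lemma}\label{lm:detect}
If there is a leaf on which $\tau_z=0$ and the framed trace is trivial, then $z=0$.
\end{lemma}
\begin{proof}
Let $A$ be the union of all such leaves. By Theorem~\ref{th:leafwise} it suffices to show that $A$ is open and closed.

Suppose $\tau_z(x)=0$ and the trace of $x$ is trivial in its leaf. For $y$ near $x$, the leafwise path $\ell_t(y)$ from $y$ to $\psi_{\tau_z}^{-1}(y)$ follows a null-homotopic loop, so it ends in the plaque of $y$. Hence $\tau_z=0$ near $x$. The null-homotopy lifts to nearby leaves, so they have trivial traces and the same rotation number. This shows that $A$ is open, and that $A$ contains every point of $\bar A$ with trivial trace.

Suppose $x\in\bar A$ has nontrivial trace. By Lemma~\ref{lm:surface}, its framed trace is $n\ne0$ times the tangent lift of a simple closed curve $c$. Let $y\in A$ be close to $x$. The trace of $y$ is a closed curve in its leaf, so the holonomy of $c^n$ fixes the plaque of $y$. The holonomy of $c$ is increasing, so it fixes this plaque too. Thus $c$ lifts to a simple closed curve $c'$ in the leaf of $y$. Since $(c')^n$ is null-homotopic, $c'$ bounds a disk. Then the rotation number at $y$ is $\pm n\neq0$, a contradiction.
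\end{proof}

\begin{lemma}\label{lm:inject}
If $\C=\varnothing$ or $\C=M$, then the trace homomorphism $Z\to\pi_1M$ is injective.
\end{lemma}
\begin{proof}
Let $z$ be in the kernel. Then $\tau_z=0$ by~\ref{N1}, and all traces are trivial in the leaves by~\ref{F4}. If some leaf is not a plane, then $z=0$ by Lemmas~\ref{lm:surface} and~\ref{lm:detect}. Suppose all leaves are planes. By compactness of $M$ there is $R$ such that the trace of each point contracts within the $R$-ball around that point in its leaf. The traces of two points at leafwise distance more than $2R$ then have winding number $0$. So Lemma~\ref{lm:detect} applies again.
\end{proof}

\section{Symmetries of closed $1$-forms}\label{s:forms}
\subsection{Main result}
Let $Q$ be a compact connected oriented $3$-manifold. Let $\omega$ be a nonsingular closed $1$-form on $Q$, whose foliation is transverse to $\partial Q$ and has no spherical leaf. Then $\partial Q$ consists of tori. Denote by $C$ the center of $\pi_1Q$.

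\begin{theorem}\label{th:forms}\leavevmode
\begin{enumerate}
\item If $Q$ is not a solid torus, then some torus $\T_Q$ acts on $Q$, preserving $\omega$, so that the trace map $\pi_1\T_Q\to C$ is an isomorphism.
\item Let a torus $\T$ act on a neighborhood of $\partial Q\neq\varnothing$, preserving $\omega$. Suppose that for every boundary torus $S$ the map $\pi_1\T\to\pi_1S$ is nonzero, and that all these maps induce one homomorphism $\pi_1\T\to C$. Then, after shrinking the neighborhood, the action extends to an action on $Q$ preserving $\omega$.
\end{enumerate}
\end{theorem}

We will use two known results.
\begin{itemize}
\item (Laudenbach--Blank~\cite{LB}.) Cohomologous nonsingular closed $1$-forms on a closed $3$-manifold are isotopic.
\item (Roussarie~\cite{Ro}, Thurston~\cite{Th}; see~\cite[II, \S9.5]{CC}.) Let a taut co-oriented foliation of a compact oriented $3$-manifold be transverse to the boundary and induce no Reeb annuli there. Then an essential annulus with boundary transverse to the foliation is isotopic, relative to its boundary, to an annulus transverse to the foliation. (The theorem leaves only saddle tangencies, and an annulus has none by the Poincar\'e--Hopf formula.)
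\end{itemize}
The foliation of $\omega$ satisfies the hypotheses of the second result.

\subsection{Actions near the boundary}
\begin{lemma}\label{lm:match}
Let two actions of a torus $\T$ near a boundary torus $S$ preserve $\omega$ and induce the same nonzero map $\pi_1\T\to\pi_1S$. Then a leafwise isotopy supported in a collar of $S$ conjugates one to the other near $S$.
\end{lemma}
\begin{proof}
For each action there are coordinates $S\cong\R^2/\Z^2$ in which it acts by translations and $\omega|_S$ is constant. This is clear if the action is transitive. Otherwise it factors through a free circle action, and $\omega|_S=a\,d\theta+b(y)\,dy$ with $a$ constant. Then change $\theta$ by a function of $y$ if $a\neq0$, and reparametrize $y$ if $a=0$.

Choose the two coordinate systems to agree on $H_1(S)$. The coordinate change $f$ then conjugates the actions, preserves $\omega|_S$, and is homotopic to the identity. After composing $f$ with a translation, some lift of $f$ preserves a primitive of $\omega|_S$ on the universal cover. So $f$ is a shift along the leaves in $S$. By Section~\ref{s:shifts} it is the end of a leafwise isotopy, which we extend to a collar.

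Now the actions agree on $S$. Averaging an inward leafwise vector field gives an equivariant leafwise collar for each of them. Uniqueness of leafwise collars completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:forms}}
Let $Q$ be a solid torus. The periods of $\omega$ form a cyclic group, so $\omega$ defines a fibration over the circle. Its fibre is a disk. Hence $\omega$ is a constant multiple of $d\theta$ on $D^2\times S^1$, and it is invariant under the standard action of $T^2$. The map $\pi_1\T\to\pi_1\partial Q=\pi_1T^2$ gives a homomorphism $\T\to T^2$, and (2) follows from Lemma~\ref{lm:match}.

Suppose $Q$ is not a solid torus. A rational closed form near $\omega$ gives a fibration $Q\to S^1$ (Tischler's argument). Let $\Sigma$ be its connected fibre and $\varphi$ its monodromy. Since $\Sigma$ is not a disk, $\partial Q$ is incompressible. So (2) follows from (1) and Lemma~\ref{lm:match} in the same way, using the homomorphism $\T\to\T_Q$. It remains to prove (1), and we may assume $C\neq1$.

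If $C\cap\pi_1\Sigma\neq1$, then $\Sigma$ is an annulus or a torus, and $\varphi$ fixes a nontrivial element of $\pi_1\Sigma$. So $Q$ is one of the following:
\begin{equation}\label{eq:list}
T^2\times[0;1],\qquad T^3,\qquad\text{a nontrivial principal circle bundle over $T^2$}.
\end{equation}
For $T^3$, the class of $\omega$ contains a constant form. For the circle bundle, $C$ is generated by the fibre, and the class of $\omega$ contains the pull-back of a constant form on $T^2$. In both cases (1) follows from the Laudenbach--Blank theorem.

Suppose $Q$ is not in the list~\eqref{eq:list}. Then $C$ injects into $\pi_1S^1$, so it is generated by an element $c$ of some degree $n>0$. Moreover $\int_c\omega\neq0$, for otherwise the rational form could be chosen to vanish on $c$. The monodromy has order $n$ in $\mathrm{Out}(\pi_1\Sigma)$. By Nielsen's realization theorem it is isotopic to a diffeomorphism of order $n$. The suspension flow is then a circle action without fixed points and with trace $c$. We call it the \emph{auxiliary action}, since it need not preserve $\omega$. For $Q=T^2\times[0;1]$ we take as auxiliary action a free linear one whose trace $c$ has $\int_c\omega\neq0$.

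If $Q$ is closed, average $\omega$ over the auxiliary action. The result is cohomologous to $\omega$, and it is nonsingular because its value on the generator is $\int_c\omega$. Again (1) follows from the Laudenbach--Blank theorem.

Let $\partial Q\neq\varnothing$. A nonsingular closed form on a $2$-torus is constant in suitable coordinates. So, using leafwise collars, we find a circle action near $\partial Q$ which preserves $\omega$ and has the same traces on $\partial Q$ as the auxiliary action. We claim that every such action extends to $Q$, preserving $\omega$. We use induction on the number of arcs needed to cut the orbit space of the auxiliary action into disks with at most one cone point. The case of a solid torus was treated above.

Let $A$ be the essential annulus over one of these arcs. After an isotopy, $\partial A$ consists of two orbits of the given action, and these are transverse to the foliation. By the Roussarie--Thurston theorem we may assume that $A$ is transverse to the foliation. By uniqueness of leafwise collars we may also assume that $A$ is invariant near $\partial Q$. The form $\omega|_A$ fibres $A$ over a circle, by arcs joining its boundary components. So the action extends over $A$, preserving $\omega|_A$. Spread it to a neighborhood of $A$ along a leafwise vector field which is transverse to $A$, tangent to $\partial Q$, and invariant near $\partial Q$.

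Now remove an invariant regular neighborhood of $\partial Q\cup A$. The new boundary is a union of orbits, so it is transverse to the foliation. The remaining pieces are diffeomorphic to those obtained by cutting the auxiliary action along the arc, with the same traces on the boundary. The claim follows by induction.

This proves (1) except for $Q=T^2\times[0;1]$. There the circle action just obtained is free, and $\omega$ is a multiple of a flat connection over an annulus. So $\omega$ is constant in suitable coordinates, and it is invariant under $T^2$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}
By Theorems~\ref{th:anydim} and~\ref{th:leafwise}, $\pi_k\G=\pi_k\D=0$ for $k\ge2$. So for statement (1) we need a foliated action of a torus $\T$ for which $\pi_1\T\to Z$ is an isomorphism. Such an action is effective: if $N$ is its kernel, then $\pi_1\T\to\pi_1(\T/N)$ is split injective, which forces $N=1$. We may assume $Z\neq0$.

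By Lemma~\ref{lm:flow}, if $\C=\varnothing$ and some $\tau_z\neq0$, then $\F$ is defined by a closed form. So the following three cases cover all foliations.

\subsection{Foliations defined by a closed form}
Here $\C=\varnothing$ or $\C=M$. Take $\T=\T_M$ from Theorem~\ref{th:forms}. The composition $\pi_1\T\to Z\to C$ is an isomorphism, and the second map is injective by Lemma~\ref{lm:inject}. So the first map is an isomorphism.

\subsection{No compact leaves, and all $\tau_z$ vanish}
Let $z\neq0$. By Lemma~\ref{lm:inject}, its trace is nontrivial in every leaf, so all leaves are cylinders. The traces of nearby points are closed, so the traces have trivial holonomy. A group of increasing germs is torsion free, hence $\F$ has no holonomy. By~\ref{F3} all leaves are dense. Orient each essential simple closed curve in a leaf so that the trace of $z$ is a positive multiple of it.

Such a curve $c_0$ lies in a transverse annulus $A=S^1\times[-1;1]$ whose circles $c_y=S^1\times\{y\}$ lie in leaves. Every point of $M$ is within bounded leafwise distance of $A$. So the circles $c_y$ cut each leaf into compact annuli. Let $A'$ be such an annulus, running from $c_0$ to some $c_y$, $y\neq0$. The leaves and the circles are coherently oriented, so $A'$ leaves $A$ on one side and returns on the other.

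The annulus $A'$ has a product neighborhood. Its union with a thin neighborhood of $A$ is a circle bundle over a surface, and there $\F$ is the preimage of an oriented one-dimensional foliation. In this surface, $A$ is a transverse arc and $A'$ is a first return orbit segment. The usual construction gives a simple closed transversal near their union. Its preimage is an embedded transverse torus $S$ foliated by essential circles.

Let the circle act along these circles on a leafwise bicollar of $S$. Cutting $M$ along $S$ gives a foliation by compact annuli without holonomy, that is, a bundle of annuli over a closed $1$-manifold. The cores of the annuli are coherently oriented, so their class is central. By Theorem~\ref{th:forms}(2), the circle action extends to $M$. Its trace generates $\pi_1L$ for a leaf $L$. Since $Z\to\pi_1L$ is injective, this action generates $Z\cong\Z$.

\subsection{Both compact and noncompact leaves}\label{s:mixed}
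Now $B\neq\varnothing$, and all $\tau_z$ vanish on $B$. By Lemmas~\ref{lm:surface} and~\ref{lm:detect}, every leaf $L\subset B$ is a torus and the trace map $Z\to\pi_1L$ is injective. Hence all compact leaves are tori, and $Z$ is free abelian of rank $1$ or $2$. Put $\mathfrak t=Z\otimes\R$ and $\T=\mathfrak t/Z$.

\emph{Step 1: the action near a packet.} For $z\in Z$, let $\xi_z$ be the vector field equal to $s_V(\tau_z)\xi_V$ on each component $V$ of $M\setminus\C$, and to $0$ on $\C$. By~\ref{N1} and Section~\ref{s:contraction}, its flow at time $\lambda\in[0;1]$ is $\psi_{\tau_z^\lambda}$. This is a continuous flow of smooth diffeomorphisms, so $\xi_z$ is smooth. The fields $\xi_z$ commute and are additive in $z$. Extend them linearly to fields $\xi_v$, $v\in\mathfrak t$.

Let $P$ be a packet and $L=\R^2/\Z^2$ a boundary leaf of $P$. Let $\pi$ be the projection of a neighborhood of $P$ onto $L$ along $\psi$. The trace map sends $v\in\mathfrak t$ to a constant vector field on $L$. Let $v^\F$ be its lift under $\pi$ tangent to $\F$, and put
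\[
X_v=v^\F+\xi_v.
\]
The lifts commute because $T\F$ is integrable. The bracket $[\xi_w,v^\F]$ is tangent both to $\F$ and to the fibres of $\pi$, so it vanishes. Thus the fields $X_v$ commute, and their flows are foliated.

Let $z\in Z$ have the normal form~\eqref{eq:normal}, and let $y$ be near $P$. The leafwise path $t\mapsto\ell_t(\psi_{\tau_z}(y))$ stays near $P$ and ends at $y$. It projects to a loop in $L$ whose class does not depend on $y$, so this class is the trace of $z$. Hence the time one map of $z^\F$ sends $\psi_{\tau_z}(y)$ to $y$. In other words, the time one map of $X_z$ is the identity near $P$. So the fields $X_v$ generate a foliated action of $\T$ on an invariant neighborhood of $P$.

On each side of $P$ take the form $\omega=\pi^*\alpha+du$ of Lemma~\ref{lm:end}. The function $X_v(u)=\omega(\xi_v)-\alpha(v)$ is constant. It is zero because the orbits of $\T$ are compact. So the level tori near $P$ are invariant.

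\emph{Step 2: the components $V$ of $M\setminus\C$.} Cut off the ends of $V$ by level tori, and call the remaining compact manifold $Q$. We claim that $\F|_V$ has no holonomy and that $\F|_Q$ is defined by a closed form. If $s_V(\tau_z)\neq0$ for some $z$, we take $\omega_V$.

Otherwise all $\tau_z$ vanish on $V$. Let $z\neq0$. By Lemmas~\ref{lm:surface} and~\ref{lm:detect}, each leaf in $V$ is a plane or a cylinder with nontrivial trace. As before, it follows that $\F|_V$ has no holonomy. At each end of $V$ the trace of $z$ has trivial holonomy on the side of $V$, so $\alpha(z)=0$. Therefore $\partial Q$ is foliated by circles, and each circle cuts off a half-cylinder from its leaf. Hence a leaf of $\F|_Q$ has at most two boundary circles.

Suppose such a leaf is not compact. Its boundary is compact, so its limit set misses $\partial Q$. This limit set then contains a minimal set of $\F$ lying in $V$, which contradicts~\ref{F3}. So $\F|_Q$ has compact leaves without holonomy. It is a fibration over the circle, and the claim follows.

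\emph{Step 3: extension.} The complement of the packets is a finite union of components $V$. For each of them choose the level tori so close to the packets that $\T$ acts near $\partial Q$. The closed form of Step 2 is constant on each $X_v$, so it is invariant. The traces of this action on $\partial Q$ are homotopic in $V$ to the traces of the corresponding loops $z\in Z$. So they are given by one homomorphism from $Z$ to the center of $\pi_1V=\pi_1Q$. By Theorem~\ref{th:forms}(2), the action extends over $Q$.

We obtain a foliated action of $\T$ on $M$. The induced map $Z=\pi_1\T\to Z$ preserves the traces on a leaf $L\subset B$. These traces determine elements of $Z$, so the map is the identity. This proves statement (1).

\subsection{End of the proof}
Let $g_t$, $t\in\R/\Z$, be a foliated circle action with class $z$. The corresponding path $\tau_t$ from Section~\ref{s:normal} is a one-parameter subgroup of $\Sh$. As $\Sh$ is torsion free, $\tau_z=0$ holds if and only if all $\tau_t$ vanish, that is, if and only if the orbits lie in leaves. Hence $\pi_1\T_0$ is the kernel of $z\mapsto\tau_z$, which is $\pi_1\D$. This proves (2).

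Moreover, a nontrivial foliated circle action has $z\neq0$. This is clear if $\tau_z\neq0$. Otherwise the circle acts nontrivially on some leaf. Its framed trace there is nontrivial, since it either rotates the leaf about a fixed point or has essential orbits. So $z\neq0$ in $\pi_1\D\subset Z$.

Let $K\supset\T$ be the identity component of the group of foliated isometries. It is a compact Lie group in which no circle subgroup is null-homotopic, so it is a torus. By the previous paragraph $\pi_1K\to Z=\pi_1\T$ is injective. Hence $K=\T$, which proves (3). Theorem~\ref{th:main} is proved.

Corollary~\ref{cor:contr}(1) is immediate. For (2), observe that in each of the three cases above, $Z\neq0$ implied that only torus leaves have holonomy. \qed

\subsection{Concluding remarks}\label{s:remarks}
We compare Theorem~\ref{th:main} with the known examples.
\begin{enumerate}[wide,label={\arabic*)},itemsep=1ex]
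\item Let $\F$ be a Reeb foliation of $S^3$, with holonomy contractions $f_1,f_2$ on the two sides of the torus leaf. By Step~1 of Section~\ref{s:mixed}, the trace of a loop can have nontrivial holonomy on the $i$-th side only if the Szekeres field of $f_i$ is smooth. Conversely, if that field is smooth, the same construction gives a circle action whose trace is the meridian of the other side. So $\dim\T$ is the number of the germs $f_i$ which embed in smooth flows. By Sergeraert's examples~\cite{Se}, the values $0$, $1$ and $2$ all occur. The value $2$ is that of~\cite{FU}. In all cases $\T_0$ is trivial.

\item For a linear foliation of $T^3$ we have $\T=T^3$. The dimension of $\T_0$ is $0$, $1$ or $2$ according as the leaves are planes, cylinders or tori.

\item If some leaf is a sphere, then by Reeb stability $\F$ is the product foliation of $S^2\times S^1$. Here $\D(\F)$ is the group of smooth loops in $\mathrm{Diff}(S^2)$. Smale's theorem gives weak equivalences
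\[
\D_{\id}(\F)\simeq\mathrm{SO}(3)\times\Omega S^3,\qquad \Dfol_{\id}(\F)\simeq S^1\times\mathrm{SO}(3)\times\Omega S^3.
\]
So the hypothesis of Theorem~\ref{th:main} is necessary.

\item The polar foliations of~\cite{KM} are singular and are not covered by Theorem~\ref{th:main}. The answer found there has the same form, with the $2$-torus of rotations in the role of $\T_0$. We have not considered the group $\pi_0\Dfol(\F)$.
\end{enumerate}

\end{document}
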